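\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dr}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mu}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\w}{\wedge}

\begin{document}

\begin{center}
{\large\bf MULTIMOMENTUM HAMILTONIAN FORMS\\[4pt] WITHOUT SPURIOUS SOLUTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In multimomentum Hamiltonian formalism, a degenerate Lagrangian density is described by a complete family of associated Hamiltonian forms. The known correspondence between solutions requires the momenta to be confined by hand to the constraint space. We show that in field theory, unlike mechanics, this requirement can be removed. Let a Lagrangian density be semiregular and almost regular, and let the kernel of its Hessian have dimension $k\geq3$. Unless this kernel is of the form $\xi\otimes V_0$ for a covector $\xi$, there is locally a complete family of associated forms all of whose solutions, on or off the constraint space, project to solutions of the Euler--Lagrange equations. Every kernel of the excluded form occurs in a counterexample. The family is global if $k$ exceeds the number of fields, or if some sector of the fields is sufficiently overdetermined. For Yang--Mills theory and for gravity in Palatini variables, it is constructed without knowing any solution of the field equations.
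\end{abstract}

\section{Introduction}

Classical fields are treated here as sections of a fibred manifold $Y\to X$ with coordinates $(x^\la,y^i)$, where $\dim X=n$ and the fibres have dimension $m$. A first order Lagrangian density $L=\cL\om$ on $J^1Y$ determines the Legendre morphism
\[
\wh L:J^1Y\to\Pi=\textstyle\bigwedge^nT^*X\otimes_YTX\otimes_YV^*Y,\qquad p^\la_i\circ\wh L=\dr^\la_i\cL ,
\]
whose image $Q$ is the constraint space. A Hamiltonian form $H=p^\la_idy^i\w\om_\la-\cH\om$ on an open set $U\subset\Pi$ determines the momentum morphism $\wh H:U\to J^1Y$, $y^i_\la\circ\wh H=\dr^i_\la\cH$, and the Hamilton equations
\begin{equation}\label{ham}
\dr_\la y^i=\dr^i_\la\cH,\qquad \dr_\la p^\la_i=-\dr_i\cH .
\end{equation}
It is associated with $L$ if
\begin{equation}\label{ass}
\wh L\circ\wh H={\rm Id}\ \mbox{ on }Q\cap U,\qquad
\cH=p^\la_i\dr^i_\la\cH-\cL\circ\wh H\ \mbox{ on }U .
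\end{equation}

For semiregular and almost regular $L$, Sardanashvily \cite[Propositions 10, 11]{S94} states two facts. First, a solution of (\ref{ham}) for an associated form projects to a solution of the Euler--Lagrange equations, \emph{provided that it lies on $Q$}. Second, near each point of $Q$ there is a complete family of associated forms, that is, a family which accounts for all solutions of the Euler--Lagrange equations. For quadratic and affine densities he constructs such families globally. The later accounts \cite{GMS,S00,S15} also admit weakly associated forms, for which the second relation (\ref{ass}) is required only on $Q$. They retain the proviso.

The known families do need it. For electromagnetism on Minkowski space, the forms $H_B$ of \cite{S94} are indexed by arbitrary potentials $B$. Their Hamilton equations say that $\dr_{(\la}A_{\m)}=\dr_{(\la}B_{\m)}$, that $p^{[\m\la]}$ is proportional to the strength of $A$, and that $\dr_\la p^{\m\la}=0$. The constraint is $p^{(\m\la)}=0$. If it is omitted, one can put $A=B$ and solve the last equation for the diagonal part of $p^{(\m\la)}$. Thus every potential appears as a solution.

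The literature offers the following ways of excluding such spurious solutions:

(i) to impose the constraints and derive their consequences by a constraint algorithm \cite{GNH,LMMMR};

(ii) to replace (\ref{ham}) with constrained Hamilton equations on $Q$ \cite{GMS,S00};

(iii) to change the Legendre morphism so that it becomes regular, when this is possible \cite{KS}.

We keep $L$, $\Pi$, the relations (\ref{ass}) and the equations (\ref{ham}), and we impose nothing. Call $H$ \emph{faithful} if all solutions of (\ref{ham}), including formal power series solutions, project to solutions of the Euler--Lagrange equations. The question is whether a complete family can consist of faithful forms. To our knowledge, it has not been treated before.

The answer is governed by the kernel $K_q\subset T^*_xX\otimes V_yY$ of the Hessian of $L$ over $q\in Q$. Its dimension $k$ is the corank of $L$. Call a subspace of $T^*_xX\otimes V_yY$ \emph{mechanical} if it equals $\xi\otimes V_0$ for a covector $\xi$ and a subspace $V_0\subset V_yY$. For $n=1$, all subspaces are mechanical. We prove the following.

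(A) If $k\geq3$ and $K_q$ is not mechanical, a faithful complete family exists near $q$ (Theorem \ref{local}). Conversely, every non-zero mechanical subspace is the kernel of a quadratic density which has no faithful associated form near any point of $Q$ (Theorem \ref{mech}). So, for $k\geq3$, this is the exact condition on the kernel.

(B) A faithful complete family exists over the whole of $Q$ if $k>m$, or if a sector of $m'$ fields carries at least $m'+2$ directions of the kernel (Theorem \ref{global}). Neither bound can be lowered (Proposition \ref{two}).

(C) Under a condition on the symbol, the spurious solutions of a given associated form can be removed without losing any genuine solution and without solving any equation (Proposition \ref{pure}). Sections 7 and 8 apply this to gauge theory and gravity.

The reason is that, for $n>1$, the first equation (\ref{ham}) can have integrability conditions. We show that any prescribed constraint can be made one of them.

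Two limitations should be stated. The members of the families in (A) and (B) carry one field configuration each; it is (C) that preserves all the genuine solutions of a given form. Also, the non-mechanical kernels with $k\leq2$ and $k\leq m$ are not classified here.

\section{Technical preliminary}

All maps are smooth, and all manifolds are Hausdorff and second countable. We write $v=(y^i_\la)$ and $\langle p,v\rangle=p^\la_iy^i_\la$. If $S$ is a manifold fibred over $Y$, then $V_vS$ is the tangent space at $v$ to its fibre over $Y$. Recall that a section of an affine bundle which is given on a closed submanifold extends to a global section.

A formal section at $x\in X$ is the infinite jet of a local section at $x$. It is a formal solution of an equation if the equation holds at $x$ to infinite order. A smooth section is a solution if and only if all its infinite jets are formal solutions. Real formal series have no zero divisors, and a sum of their squares vanishes only if each term does. A system which expresses $\dr_1u$ through $x$, $u$ and derivatives of $u$ along $x^2,\dots,x^n$ has a formal solution for any Cauchy data in its domain.

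The next lemma is a version of the familiar principle that generic overdetermined systems are not solvable. The method, transversality combined with counting of jets, is standard (cf.\ \cite[Section 2.3.8]{Gr}). We need a version in which the perturbation carries a prescribed factor.

\begin{lemma}\label{gen}
Let $Z\to X$ and $B\to X$ be fibred manifolds, $O\subset J^1Z$ an open set and $\rho:O\to B$ a map over $X$. Let $E\to B$ be a vector bundle whose rank $M$ exceeds the fibre dimension $N$ of $Z$. Let $\phi$ be a section of $\rho^*E$ and $\gamma$ a function on $O$. Then, for a residual set of sections $\psi$ of $E$, every formal solution $z$ of
\begin{equation}\label{geneq}
\phi\circ J^1z=(\gamma\circ J^1z)\,(\psi\circ\rho\circ J^1z)
\end{equation}
satisfies $\gamma\circ J^1z=0$.
\end{lemma}

\begin{proof}
The sections of $E$ form a Fr\'echet space in the weak $C^\infty$ topology. Fix $d\geq0$. Since $M>N$, there is $l\geq d$ with
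\[
R:=M\binom{n+l-d}{n}>n+N\binom{n+l+1}{n}=\dim J^{l+1}Z .
\]
Let $O_d\subset J^{l+1}Z$ be the open set of jets $\zeta=j^{l+1}_xz$ over $O$ for which the $d$-jet of $\gamma\circ J^1z$ at $x$ is not zero. Cover $O_d$ by countably many compact subsets $C$, each projecting into a fibred chart of $B$ over which $E$ is trivial. Let $F(\zeta,\psi)$ be the $l$-jet at $x$ of the difference of the two sides of (\ref{geneq}). The set of $\psi$ for which $F(\cdot,\psi)$ has no zero on $C$ is open. We show that it is dense.

Let $\mathcal P$ be the space of $\R^M$-valued polynomials in $x$ of degree at most $l$. Take a compactly supported function $\chi$ on the chart which equals 1 near the image of $C$. For $\zeta$ near $C$ and $P\in\mathcal P$,
\[
F(\zeta,\psi+\chi P)=F(\zeta,\psi)-j^l_x\big((\gamma\circ J^1z)P\big).
\]
Multiplication by a series of order $e\leq d$ has rank $\binom{n+l-e}{n}$ on $l$-jets of functions. So this affine function of $P$ has rank at least $R$. Hence each point of $C$ has a neighbourhood $O'$ on which some $R$ components of $F$ have independent linear parts in $P$. Their common zero set in $O'\times\mathcal P$ is a submanifold of dimension less than $\dim\mathcal P$, and its projection to $\mathcal P$ has measure zero. Finitely many sets $O'$ cover $C$. Therefore $F(\cdot,\psi+\chi P)$ has no zero on $C$ for some arbitrarily small $P$.

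Intersect these open dense sets over all $d$ and $C$. A formal solution with $\gamma\circ J^1z\neq0$ would give a zero of $F$ on some $C$.
\end{proof}

\section{Lagrangian formalism}

Throughout, $L$ is almost regular and semiregular in the sense of \cite{S94}. This means that $Q$ is an imbedded submanifold of $\Pi$, and that $\wh L:J^1Y\to Q$ is a submersion with connected fibres. The fibres have dimension $k$. The Hessian of $\cL$ at a point of $\wh L^{-1}(q)$ is symmetric and has the image $V_qQ$. So its kernel $K_q$ is the annihilator of $V_qQ$ and depends only on $q$. These kernels form a vector bundle $K\to Q$.

The following auxiliary fact is a form of the classical lemma on level sets of a degenerate gradient map (see \cite{HN}).

\begin{proposition}\label{aff}
The morphism $\wh L:J^1Y\to Q$ is an affine bundle modelled on $K$.
\end{proposition}

\begin{proof}
Work in a chart of $Y$. At fixed $y$, the function $\langle\wh L(v),v\rangle-\cL(v)$ has the differential $\langle d\wh L,v\rangle$. It is therefore constant on the connected fibres of $\wh L$, and equals $h\circ\wh L$ for a function $h$ on $Q$. Since $\wh L$ is a submersion, every $v\in\wh L^{-1}(q)$ satisfies
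\[
\langle\dot p,v\rangle=dh(\dot p)\qquad\mbox{for all }\dot p\in V_qQ .
\]
These equations define an affine space modelled on $K_q$ which depends smoothly on $q$. The fibre $\wh L^{-1}(q)$ is a closed submanifold of this space of full dimension, so it is the whole space.
\end{proof}

\begin{lemma}\label{lin}
If $k\geq3$ and $K_q$ is not mechanical, there are fibred coordinates in which one of the triples
\begin{equation}\label{triples}
(y^1_1,\ y^1_2,\ y^1_3),\qquad (y^1_1,\ y^1_2,\ y^2_1)
\end{equation}
defines three linearly independent forms on $K_q$.
\end{lemma}

\begin{proof}
For $e\in T=T_xX$ and $a\in V^*_yY$, let $\beta(e,a)\in K_q^*$ be the restriction of $e\otimes a$ to $K_q$. The values of $\beta$ span $K_q^*$.

Suppose that all the maps $\beta(\cdot,a)$ have rank at most 1. Any two non-zero ones then share their image or their kernel, because their sum has rank at most 1. Since $k>1$, two of them have different images. These two share a kernel $\ker\xi$. Any other non-zero one differs in image from one of the two, so it has the same kernel. This gives $K_q\subset\xi\otimes V_yY$, contrary to the hypothesis.

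Hence $W=\beta(T,a^1)$ has dimension at least 2 for some $a^1$. If $\dim W\geq3$, we obtain the first triple. Let $\dim W=2$. Choose $e_1$ outside the two proper subspaces $\ker\beta(\cdot,a^1)$ and $\{e:\beta(e,V^*_yY)\subset W\}$. Then choose $a^2$ with $\beta(e_1,a^2)\notin W$, and $e_2$ such that $\beta(e_1,a^1)$ and $\beta(e_2,a^1)$ span $W$. Coordinates adapted to $e_1,e_2,a^1,a^2$ give the second triple.
\end{proof}

\section{Multimomentum Hamiltonian formalism}

Let $Q_0\subset Q$ be open, let $\si:Q_0\to J^1Y$ be a section of $\wh L$, and put $S=\si(Q_0)$. We write $\phi^a=0$, $a=1,\dots,k$, for local equations of $S$ with independent differentials in $v$. The first order system
\begin{equation}\label{gauge}
J^1s=\si\circ\wh L\circ J^1s
\end{equation}
for sections $s$ of $Y\to X$ says that $J^1s$ lies in $S$. Following \cite{S94}, we call it the gauge-type condition of $\si$.

The next proposition describes the Hamilton equations off $Q$. It combines the envelope solution of the Clairaut equation (cf.\ \cite{Du}) with the multiplier rule for constrained field theories (cf.\ \cite{BFF}).

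\begin{proposition}\label{Hs}
(i) There is an associated Hamiltonian form $H_\si$ on a neighbourhood of $Q_0$ whose momentum morphism takes values in $S$ and equals $\si$ on $Q_0$.

(ii) Its Hamilton equations are the Euler--Lagrange equations of $\cL+\La_a\phi^a$ for the fields $y^i$ and multipliers $\La_a$, the latter lying in a neighbourhood of zero. A solution lies on $Q$ exactly where $\La=0$.

(iii) An associated form $H$ on $U$ coincides near $Q\cap U$ with $H_\si$, where $\si$ is the restriction of $\wh H$ to $Q\cap U$.
\end{proposition}

\begin{proof}
Consider the vector bundle over $S$ of pairs $(v,\nu)$, where $\nu\in\Pi_y$ annihilates $V_vS$, and put $\epsilon(v,\nu)=\wh L(v)+\nu$. The spaces $V_vS$ and $K_q$, $q=\wh L(v)$, are complementary, and so are their annihilators. Thus $\epsilon$ is a local diffeomorphism along the zero section, which it imbeds onto $Q_0$. Hence it maps a neighbourhood of the zero section diffeomorphically onto an open set $U$, and we can assume that $Q\cap U=Q_0$. Define
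\[
\cH(p)=\langle p,v\rangle-\cL(v),\qquad p=\epsilon(v,\nu).
\]
This expression is compatible with changes of coordinates, since $v$ is a point of $J^1Y$ over the same point of $Y$ as $p$. Write $\nu^\la_i=\La_a\dr^\la_i\phi^a$. Using $d\phi^a=0$ on $S$, we find
\[
p^\la_i=\dr^\la_i(\cL+\La_a\phi^a),\qquad
\dr^i_\la\cH=y^i_\la,\qquad
\dr_i\cH=-\dr_i(\cL+\La_a\phi^a).
\]
This proves (i) and (ii).

For (iii), put $\varrho=\wh L\circ\wh H$. Differentiation of the second relation (\ref{ass}) with respect to $p$ gives
\begin{equation}\label{cl}
(\dr^i_\la\dr^j_\m\cH)\,(p-\varrho(p))^\m_j=0 .
\end{equation}
So $\wh H$ and $\varrho$ are constant along the vector field $\varrho(p)-p$. Its integral curve through $p$ is therefore the segment from $p$ to $\varrho(p)$, which lies in $U$ if $p$ is near $Q\cap U$. Hence $\wh H(p)=\si(\varrho(p))\in S$. On $Q\cap U$, and so near it, $\wh H$ is a submersion onto $S$. By (\ref{cl}) and the symmetry of the Hessian, $p-\varrho(p)$ then annihilates $V_{\wh H(p)}S$. Thus $p=\epsilon(\wh H(p),p-\varrho(p))$, and (\ref{ass}) gives $H=H_\si$.
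\end{proof}

\begin{definition}
A Hamiltonian form is \emph{faithful} if every formal solution of its Hamilton equations projects to a formal solution of the Euler--Lagrange equations. The same is then true of smooth local solutions.

It \emph{reproduces} a solution $s$ of the Euler--Lagrange equations if $\wh L\circ J^1s$ solves its Hamilton equations.

A family of associated forms is \emph{complete over} $Q_0$ if every solution $s$ on an open set $X_s\subset X$, with $\wh L\circ J^1s$ in $Q_0$, is reproduced by a member defined on a neighbourhood of the part of $Q_0$ over $X_s$. A family is faithful if all its members are.
\end{definition}

We use two consequences of Proposition \ref{Hs}. The projection of \emph{any} formal solution of the Hamilton equations of $H_\si$ satisfies (\ref{gauge}). A solution of the Euler--Lagrange equations is reproduced by $H_\si$ if and only if it satisfies (\ref{gauge}).

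\section{Constraint systems}

By Proposition \ref{aff}, the sum of a section of $\wh L$ and a section of $K$ is again a section of $\wh L$. We use this freedom to build constraints into the gauge-type condition.

\begin{definition}
A section $\si_0$ over $Q_0$ is \emph{absorbing} if, for every function $t$ on $Q_0$, there is a section $\eta$ of $K$ such that all formal solutions of the gauge-type condition of $\si_0+t\eta$ satisfy
\begin{equation}\label{tzero}
t\circ\wh L\circ J^1s=0 .
\end{equation}
\end{definition}

In this case the gauge-type condition of $\si_0+t\eta$ is equivalent to that of $\si_0$ together with (\ref{tzero}).

\begin{proposition}\label{isol}
Let a solution $s$ of the Euler--Lagrange equations on $X$ satisfy the gauge-type condition of an absorbing section over $Q_0$. Then $s$ is reproduced by a faithful associated form defined near $Q_0$.
\end{proposition}

\begin{proof}
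By a partition of unity, choose a function $t\geq0$ on $Y$ which vanishes exactly on $s(X)$ and is comparable to $\sum_i(y^i-s^i(x))^2$ near each point of $s(X)$. Pull it back to $Q_0$, and let $\si=\si_0+t\eta$ be the corresponding modification of the absorbing section $\si_0$. Then $s$ satisfies (\ref{gauge}), so $H_\si$ reproduces it. If $s'$ is the projection of a formal solution of the Hamilton equations of $H_\si$, then $t\circ s'=0$. By the choice of $t$, $s'$ is an infinite jet of $s$.
\end{proof}

It remains to find absorbing sections. Let $Y'\to X$ be a fibred manifold, $E\to Y'$ a vector bundle with a section $\psi$, and $\cD:J^1Y'\to E$ an affine morphism over $Y'$. We call $(\cD,\psi)$ a \emph{forcing system} if the equation
\begin{equation}\label{force}
\cD\circ J^1z=t\,(\psi\circ z)
\end{equation}
for a formal section $z$ and a formal function $t$ implies $t=0$.

\begin{proposition}\label{sector}
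Let $(\cD,\psi)$ be a forcing system, and let $f$ be a fibred morphism over $X$ from the projection of $Q_0$ in $Y$ to $Y'$. Suppose that the linear part of $\cD\circ J^1f$ maps $K_q$ onto the fibre of $E$ for all $q\in Q_0$. Let $s$ be a section on $X$ with $\wh L\circ J^1s$ in $Q_0$ and $\cD\circ J^1(f\circ s)=0$. Then $s$ satisfies the gauge-type condition of an absorbing section over $Q_0$.
\end{proposition}

\begin{proof}
Choose a right inverse $\iota:E\to K$ of the above surjection over $Q_0$. Put $r=\wh L\circ J^1s$. The submanifold $r(X)$ is closed in $Q_0$, so there is a section $\si_1$ of $\wh L$ with $\si_1\circ r=J^1s$. Define
\begin{equation}\label{corr}
\si_0=\si_1-\iota\circ\cD\circ J^1f\circ\si_1,\qquad \eta=\iota(\psi).
\end{equation}
Then $\si_0\circ r=J^1s$, and $\cD\circ J^1f\circ(\si_0+t\eta)=t\psi$ for every function $t$ on $Q_0$. If $s'$ solves the gauge-type condition of $\si_0+t\eta$, the pair $(f\circ s',\ t\circ\wh L\circ J^1s')$ solves (\ref{force}). This gives (\ref{tzero}).
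\end{proof}

\begin{theorem}\label{local}
Let $L$ be semiregular and almost regular of corank $k\geq3$, and let $K_q$ be non-mechanical. Then there is a faithful complete family of associated Hamiltonian forms over a neighbourhood $Q_0$ of $q$. If $Y=\R^n\times\R^m$ and the kernel is constant, one can take $Q_0=Q$.
\end{theorem}

\begin{proof}
Take the coordinates of Lemma \ref{lin}. Let $Q_0$ be the open set of points over this chart at which the chosen triple (\ref{triples}) remains independent on $K$. For a constant kernel, linear coordinates give $Q_0=Q$.

Let $s$ be a solution with $\wh L\circ J^1s$ in $Q_0$. Replace $X$ with $X_s$ and put $u^i=y^i-s^i(x)$. For the first triple, let $f$ be the projection to $(x,y^1)$ and consider the system
\[
\dr_1u^1=x^2\,t,\qquad \dr_2u^1=0,\qquad \dr_3u^1=t ,
\]
where $x^2$ is the second coordinate. It implies $\dr_2t=0$, and then $0=\dr_1\dr_2u^1=\dr_2(x^2t)=t$. For the second triple, let $f$ be the projection to $(x,y^1,y^2)$ and consider
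\[
\dr_1u^1=0,\qquad \dr_2u^1-u^2=0,\qquad \dr_1u^2=t .
\]
It implies $t=\dr_1\dr_2u^1=0$.

In each case we have a forcing system whose linear part is the given triple and whose left-hand side vanishes on $f\circ s$. By Propositions \ref{sector} and \ref{isol}, a faithful associated form reproduces $s$. These forms constitute the required family.
\end{proof}

A non-zero mechanical kernel determines the line of $\xi$. So the theorem covers every kernel of dimension at least 3 whose symmetry group fixes no line in $T^*_xX$. Lorentz invariant kernels for $n\geq3$ are of this kind.

\begin{theorem}\label{global}
Let $L$ be semiregular and almost regular. A faithful complete family of associated Hamiltonian forms exists over the whole of $Q$ in each of the following cases.

(i) $k>m$. In this case every section of $\wh L$ is absorbing.

(ii) There are a fibred morphism $f:Y\to Y'$ over $X$ and a vector bundle morphism $P:T^*X\otimes VY'\to E$ over $Y'$ such that $P\circ({\rm Id}\otimes Vf)$ maps every $K_q$ onto the fibre of $E$, and ${\rm rank}\,E\geq m'+2$, where $m'$ is the fibre dimension of $Y'$.
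\end{theorem}

\begin{proof}
Given a solution $s$, replace $X$ with $X_s$.

(i) Given $\si_0$ and $t$, apply Lemma \ref{gen} with
\[
Z=Y,\quad B=Q,\quad \rho=\wh L,\quad E=K,\quad \phi(v)=v-\si_0(\wh L(v)),\quad \gamma=t\circ\wh L .
\]
Equation (\ref{geneq}) is the gauge-type condition of $\si_0+t\psi$. So $\si_0$ is absorbing. By Proposition \ref{aff}, we can choose $\si_0$ with $\si_0\circ\wh L\circ J^1s=J^1s$. Proposition \ref{isol} then applies.

(ii) Choose a connection $\G'$ on $Y'$ with the integral section $f\circ s$, and put $\cD(v')=P(v'-\G')$. Apply Lemma \ref{gen} with $Z=Y'\times\R$, $B=Y'$ and $\phi=\cD$, taking for $\gamma$ the coordinate on $\R$. This is allowed because ${\rm rank}\,E>m'+1$. It provides $\psi$ such that $(\cD,\psi)$ is a forcing system. Propositions \ref{sector} and \ref{isol} finish the proof.
\end{proof}

Taking $t=1$ in (i), we also see that, for $k>m$ and generic $\si$, the Hamilton equations of $H_\si$ have no solutions at all.

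\begin{corollary}
Let $n\geq2$. Any semiregular and almost regular density has a faithful complete family over its whole constraint space after one adjoins $d$ scalar fields on which it does not depend, where $d=1$ for $n\geq3$ and $d=2$ for $n=2$.
\end{corollary}

\begin{proof}
Apply (ii) to the projection $Y\times\R^d\to X\times\R^d$ with $P={\rm Id}$. Here ${\rm rank}\,E=nd\geq d+2$.
\end{proof}

So far each member has been built from a solution. This can be avoided if the gauge-type condition determines the second derivatives.

\begin{proposition}\label{pure}
Let $\si_0$ be absorbing, and let the symbol of its gauge-type condition have zero first prolongation. That is, let the equations $(\dr^\la_i\phi^a)u^i_{\la\m}=0$ on $S$ have no non-zero solution which is symmetric in $\la,\m$. Then there is a section $\si$ such that $H_\si$ is faithful and reproduces exactly the same solutions of the Euler--Lagrange equations as $H_{\si_0}$.
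\end{proposition}

\begin{proof}
Differentiating $\phi^a\circ J^1s=0$, we obtain
\[
(\dr^\la_i\phi^a)\,y^i_{\la\m}=-(\dr_\m+y^i_\m\dr_i)\phi^a .
\]
The linear map on the left is injective, so it has a smooth left inverse. Hence the second derivatives of $s$ are smooth functions of $J^1s=\si_0\circ\wh L\circ J^1s$. Substitute them into the Euler--Lagrange operator $\cE_L$, and patch the results by a partition of unity. This gives a section $c$ of $V^*Y\otimes\bigwedge^nT^*X$ over $Q_0$ such that
\[
\cE_L\circ J^2s=c\circ\wh L\circ J^1s
\]
for all formal solutions of the gauge-type condition of $\si_0$.

Put $t=|c|^2$, using any fibre metric, and $\si=\si_0+t\eta$. The gauge-type condition of $\si$ is equivalent to that of $\si_0$ together with the Euler--Lagrange equations. Both assertions follow.
\end{proof}

\section{Quadratic and affine Lagrangian densities}

Let $\cL$ have degree at most 2 in $v$. Then $\wh L$ is affine and $K$ is the pullback of a vector bundle over $Y$.

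\begin{proposition}
For such densities, the forms in Theorems \ref{local} and \ref{global} can be chosen to be defined, associated and faithful for all values of the momenta.
\end{proposition}

\begin{proof}
The set $Q_0$ is the preimage of an open subset of $Y$. Start from the section of $\wh L$ whose image is the affine subbundle $\G+K^\perp$. Here $\G$ is a connection with the integral section $s$, and $K^\perp$ is a complement of $K$ over $Y$. The function $t$ of Proposition \ref{isol} is defined on $Y$. The morphism $\iota$ in (\ref{corr}) can be chosen over $Y$, and so can $\psi$ in Theorem \ref{global}(i), by Lemma \ref{gen} with $B=Y$. Then $S$ is an affine subbundle of $J^1Y\to Y$. The map $\epsilon$ of Proposition \ref{Hs} is thus an affine isomorphism on each fibre over $Y$, and no restriction of its domain is needed.
\end{proof}

Quadratic densities also show that our hypotheses are needed. After a linear change of coordinates, a mechanical kernel consists of the directions $y^1_1,\dots,y^k_1$. On $Y=\R^n\times\R^m$, consider
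\begin{equation}\label{ex1}
\cL=\frac12\sum_{i>k}(y^i_1)^2+\frac12\sum_{i}\sum_{\m\geq2}(y^i_\m)^2+\frac12(y^1)^2,\qquad 1\leq k\leq m .
\end{equation}
It has this kernel, and $Q=\{p^1_1=\dots=p^1_k=0\}$.

\begin{theorem}\label{mech}
No associated or weakly associated Hamiltonian form for (\ref{ex1}) whose domain meets $Q$ is faithful. If the form is real analytic, or if $n=1$, it has a smooth local solution which violates the Euler--Lagrange equations.
\end{theorem}

\begin{proof}
On $Q$ we have $\cH=\frac12\sum(p^\m_i)^2-\frac12(y^1)^2$. Choose a point $q\in Q$ in the domain with $y^1(q)\neq0$, and let $x_0$ be its projection to $X$. The directions $p^\m_i$, $\m\geq2$, are tangent to $Q$. So the Hessian of $\cH$ with respect to them is the unit matrix at $q$, and the equations $\dr_\m y^i=\dr^i_\m\cH$, $\m\geq2$, can be solved for these momenta near $q$. Write $\dr'$ for derivatives along $x^2,\dots,x^n$. The remaining Hamilton equations take the form
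\[
\dr_1y=F(x,y,\dr'y,p^1),\qquad \dr_1p^1=G(x,y,\dr'y,\dr'\dr'y,p^1,\dr'p^1).
\]
Take the Cauchy data
\[
y^i=y^i(q)+\sum_{\m\geq2}p^\m_i(q)(x^\m-x^\m_0),\qquad p^1_i=p^1_i(q).
\]
They determine a formal solution. The Euler--Lagrange expression for $y^1$ is $y^1-\sum_{\m\geq2}\dr_\m^2y^1$, and its value at $x_0$ is $y^1(q)\neq0$.

For $n=1$ the system is an ordinary one. In the analytic case, it becomes a first order Cauchy--Kovalevskaya system when $\dr'y$ is added to the unknowns.
\end{proof}

Since $y=0$ is a solution, (\ref{ex1}) has no faithful complete family. In particular, the numbers $n,m,k$ with $k\geq1$ guarantee such a family for all Lagrangian densities if and only if $k>m$.

For non-analytic forms, formal solutions cannot be left out of Theorem \ref{mech}. Let $n=3$, $k=m=2$, $y=y^1+iy^2$ and $Z=\dr_1+i\dr_2-2i(x^1+ix^2)\dr_3$. By Lewy's theorem \cite{Le}, there is a smooth function $g$ on $\R^3$ such that $Zu=g$ has no smooth solution on any open set. For a solution $s$, the equation $Z(y-s)=g\,(y-s)$ is a gauge-type condition. Its only smooth solution is $s$, since otherwise $\log(y-s)$ would solve Lewy's equation locally. These conditions give a complete family without spurious smooth solutions.

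The next example has the constant non-mechanical kernel $T^*X\otimes\dr_\chi$, with $k=m=2$. The field $\chi$ forms a sector with ${\rm rank}\,E=m'+1$. So the example shows that the bounds in Theorem \ref{global}, and the bound $k\geq3$ in the last assertion of Theorem \ref{local}, cannot be lowered.

\begin{proposition}\label{two}
The density $\cL=\frac12(\varphi_1^2+\varphi_2^2)+\chi\varphi$ for two fields on $X=\R^2$ has no faithful complete family over $Q$.
\end{proposition}

\begin{proof}
The Euler--Lagrange equations are $\varphi=0$ and $\chi=\Delta\varphi$. Let an associated form defined near $Q$ reproduce the zero solution. By Proposition \ref{Hs}, its Hamilton equations near $Q$ are the Euler--Lagrange equations of $\cL+\La^\m(\chi_\m-\si_\m)$. Here the functions $\si_\m(x,\chi,\varphi,\varphi_1,\varphi_2)$ are defined everywhere and vanish on the zero solution. It suffices to find a formal solution at some point $x_0$ with $\La(x_0)=0$ and $\varphi\neq0$. Put $\si^\nu_\m=\dr\si_\m/\dr\varphi_\nu$.

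Suppose first that the determinant $(\xi_2\si_1^\nu-\xi_1\si_2^\nu)\xi_\nu$ of the symbol of the system $\chi_\m=\si_\m$ is not identically zero. Then it is non-zero for some $\xi$ at a point with $\varphi\neq0$. This covector is non-characteristic, so the system has a formal solution through that point. The other two equations are linear in $\La$ and have the transposed symbol. So they have a formal solution with $\La(x_0)=0$.

Now let the determinant vanish identically. Then $\si^\nu_\m=a\delta^\nu_\m$. Equality of mixed derivatives shows that $a$ is independent of $\varphi_1,\varphi_2$. Thus $\si_\m=a\varphi_\m+b_\m$, where $a$ and $b_\m$ are functions on $Y$. Near the origin of $Y$, replace $\chi$ with the solution $z$ of $\dr_\varphi z+a\,\dr_\chi z=0$, $z|_{\varphi=0}=\chi$. Write $\chi\varphi=V(x,z,\varphi)$ and rescale $\La$. The equations become
\begin{equation}\label{red}
z_\m=\tau_\m(x,z,\varphi),\qquad
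\Delta\varphi=\dr_\varphi V-\La^\m\dr_\varphi\tau_\m,\qquad
\dr_\m\La^\m=\dr_zV-\La^\m\dr_z\tau_\m ,
\end{equation}
where $\tau_\m(x,0,0)=0$.

If $\dr_\varphi\tau_\m$ vanishes near the origin, take $x_0=0$ and $z=0$. Solve the second equation with $\varphi(0)=0$ and $d\varphi(0)\neq0$. Then solve the third one with $\La^2=0$ and $\La^1(0)=0$.

Otherwise, after exchanging $x^1$ and $x^2$ if necessary, $\dr_\varphi\tau_2\neq0$ at a point with $\varphi\neq0$. Near it, the first equations (\ref{red}) are equivalent to
\[
\varphi=F(x,z,z_2),\qquad z_1=G(x,z,z_2),\qquad F'\neq0,
\]
where a prime denotes the derivative with respect to $z_2$. They have a formal solution for any Cauchy data for $z$ with the given values of $z$ and $z_2$ at $x_0$. The value $\Delta\varphi(x_0)$ is affine in $z_{222}(x_0)$, with the coefficient $F'(1+G'^2)\neq0$. So we can arrange that $\Delta\varphi=\dr_\varphi V$ at $x_0$. The second equation (\ref{red}) expresses $\La^2$ through $\La^1$. The third then becomes an evolution equation for $\La^1$, which we solve with zero Cauchy data. This gives $\La(x_0)=0$.
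\end{proof}

\section{Gauge theory of principal connections}

Let $Y=C$ be the bundle of principal connections with structure group $G$, and let $n\geq2$. The kernel of the Yang--Mills density consists of the tensors $k^r_{\m\la}$ which are symmetric in $\m,\la$. Hence
\[
k=\tfrac12n(n+1)\dim G>n\dim G=m ,
\]
and every section of $\wh L$ is absorbing.

The complete family $\{H_B\}$ of \cite[Section 7]{S94} is indexed by arbitrary principal connections $B$. The gauge-type condition of $H_B$ prescribes $\dr_{(\la}A^r_{\m)}$ as a function of $x$ and $A$. An element of the first prolongation of its symbol is a tensor $u^r_{\m\la\nu}$ which is antisymmetric in $\m,\la$ and symmetric in $\la,\nu$. Such a tensor vanishes.

So Proposition \ref{pure} replaces each $H_B$ with a faithful associated form, defined near $Q$, which reproduces the same Yang--Mills fields. The new family is complete and is again indexed by all principal connections. The union of the projected solution sets of its unconstrained Hamilton equations is exactly the set of Yang--Mills fields.

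Now add matter fields, so that $Y=C\times_XY_{\rm m}$. Suppose that the total density is semiregular and almost regular, and that it contains derivatives of the potentials only through the strength. Then $K$ still contains the symmetric tensors. Theorem \ref{global}(ii) applies to the projection $Y\to C$ and the symmetrization $P$ whenever $\frac12n(n-1)\dim G\geq2$. For $n\geq3$, a global faithful complete family therefore exists for any number of matter fields.

\section{Gravity in multimomentum variables}

For gravity the correction term can be written explicitly. Let $n=4$ and $Y=C\times_X\Sigma$, where $C$ is the bundle of world connections and $\Sigma$ is the bundle of world metrics $g^{\alpha\beta}$. The Hilbert--Einstein density $L$ on $J^1Y$ is affine and contains no derivatives of the metric \cite[Section 8]{S94}. The sections of $\wh L$ are thus the connections $\G$ on $Y$, and the associated forms are
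\[
H^\G=p^\la_idy^i\w\om_\la-\big(p^\la_i\G^i_\la-\cL\circ\G\big)\om .
\]
The Euler--Lagrange operator has order one, so $\cE_L\circ\G$ is a section of a vector bundle over $Y$. Put $t_\G=|\cE_L\circ\G|^2$, using any fibre metric.

Fix a 1-form $\vartheta$ on $X$ such that $\vartheta\w d\vartheta$ does not vanish to infinite order at any point. Such a form exists. Indeed, the connected manifold $X$ imbeds as an analytic submanifold of a Euclidean space \cite{Wh}. We can take $\vartheta=da+b\,dc$, where $a,b,c$ are ambient coordinates whose differentials are independent at one point of $X$.

Let $\G$ be the product of an arbitrary connection on $C$ and the connection on $\Sigma$ induced by the Levi-Civita connection $\nabla^0$ of an arbitrary world metric $g_0$.

\begin{proposition}
The Hamiltonian forms
\begin{equation}\label{grav}
H^\G-t_\G\,\vartheta_\la\,g^{\alpha\beta}p_{\alpha\beta}{}^\la\,\om
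\end{equation}
are associated with $L$ on the whole of $\Pi$ and constitute a faithful complete family. Each of them reproduces the same solutions as $H^\G$.
\end{proposition}

\begin{proof}
The form (\ref{grav}) is $H^{\G'}$, where $\G'$ is obtained by adding $t_\G\vartheta_\la g^{\alpha\beta}$ to the $\Sigma$-component of $\G$. For a formal section $s$, its gauge-type condition contains the equation
\[
\nabla^0_\la g^{\alpha\beta}=t\,\vartheta_\la g^{\alpha\beta},\qquad t=t_\G\circ s .
\]
The function $u=\ln|\det g^{\alpha\beta}/\det g_0^{\alpha\beta}|$ then satisfies $du=4t\vartheta$. As in the Frobenius integrability condition,
\[
0=\vartheta\w d(t\vartheta)=t\,\vartheta\w d\vartheta ,
\]
and so $t=0$. The gauge-type condition of $\G'$ is therefore equivalent to the pair $J^1s=\G\circ s$ and $\cE_L\circ J^1s=0$. This proves faithfulness and the last assertion.

Given a solution of the field equations, take its metric as $g_0$, and take a connection on $C$ which has its world connection as an integral section. The corresponding form (\ref{grav}) reproduces this solution.
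\end{proof}

Thus the unconstrained Hamilton equations of (\ref{grav}) imply the Einstein equations and the Palatini equation for the world connection.

\end{document}
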